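\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,mathtools,hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.6cm,bottom=2.6cm]{geometry}
\setenumerate{label=(\roman*)}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Id}{Id}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bg}{\mathbf{g}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A short proof that free-by-cyclic groups are equationally Noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}

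\begin{document}

\begin{abstract}
A group is equationally Noetherian when the solution set of any system of equations in finitely many unknowns is cut out by finitely many of those equations. Kudlinska and Valiunas established this property for free-by-cyclic groups using train tracks, acylindrical actions and relative hyperbolicity. We give a short, self-contained proof using $2 \times 2$ matrices and division of polynomials. The finite subsystem it produces is the same for all free-by-cyclic groups. The argument also applies to ascending HNN extensions of free groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a free group of finite rank and let $\varphi \in \Aut(F)$. The semidirect product $G = F \rtimes_\varphi \ZZ$ is called a \emph{free-by-cyclic} group, with \emph{monodromy} $\varphi$. This paper concerns systems of equations in such groups.

A group is \emph{equationally Noetherian} if each system of equations in finitely many unknowns has the same solutions in that group as one of its finite subsystems. Linear groups have this property, by Hilbert's basis theorem \cite[Theorem~B1]{BMR1999}. This covers the hyperbolic free-by-cyclic groups, whose linearity follows from theorems of Hagen--Wise \cite{HagenWise2015} and Agol \cite{Agol2013}. As far as we are aware, linearity is not known for a general free-by-cyclic group. Nevertheless, Kudlinska and Valiunas proved the following.

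\begin{thm}[{\cite[Theorem~1.1]{KV2024}}] \label{thm:main}
Every free-by-cyclic group is equationally Noetherian.
\end{thm}

Their proof, the only earlier one known to us, is divided according to the growth of the monodromy. Polynomial growth is treated by induction on the degree. This uses the splittings of Andrew--Martino \cite{AndrewMartino2022}, the train tracks of Bestvina--Feighn--Handel \cite{BFH2005}, and two combination theorems which rest on the work of Groves--Hull on acylindrical actions \cite{GrovesHull2019}. Exponential growth is reduced to polynomial growth by relative hyperbolicity \cite{DahmaniLi2022,Ghosh2023} and a further theorem of Groves--Hull.

We give a proof of Theorem~\ref{thm:main} which uses none of these results and treats all monodromies at once. The only substantial fact about free groups that it requires is that those of finite rank embed in $\SL_2(\CC)$. With no extra work it gives a stronger statement. A collection of groups is an \emph{equationally Noetherian family} if, for each system of equations, a single finite subsystem serves for all of its members.

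\begin{thm} \label{thm:family}
The semidirect products $F \rtimes A$, where $F$ is a free group of any rank and $A$ is an abelian group, form an equationally Noetherian family.
\end{thm}

The idea is to replace linear representations by semilinear ones. The group $F$ has a tautological faithful representation in $\SL_2(R)$, where $R$ is a ring of polynomial functions on $\Hom(F,\SL_2(\CC))$. This ring is an integral domain on which $\Aut(F)$ acts, and so $F \rtimes A$ embeds in $\SL_2(R) \rtimes A$. Now consider an equation in unknowns $(M_1,a_1),\ldots,(M_m,a_m) \in \SL_2(R) \rtimes A$. It amounts to an equation in $A$, together with polynomial equations in the entries of the matrices $a_1^{v_1} \cdots a_m^{v_m}(M_i)$. A system may involve infinitely many of these matrices, so Hilbert's basis theorem does not apply. However, the polynomial relations between their entries form a prime ideal which is invariant under translation of the exponents $(v_1,\ldots,v_m)$, and there is a basis theorem for ideals of this kind.

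The ingredients have precedents. The basis theorem is a classical result of difference algebra, due to Ritt--Raudenbush \cite{RittRaudenbush1939} for one operator and to Cohn \cite{Cohn1970} for several; see also \cite[Chapter~2]{Levin2008}. We prove the version we need in full, in less than a page. That proof combines the reduction step from Ritt's method of characteristic sets with an ultrafilter argument like that of \cite[Theorem~3.5]{GrovesHull2019}. Borisov--Sapir \cite{BorisovSapir2005} used the self-map of $\Hom(F,\SL_2)$ induced by an endomorphism of $F$ to prove that its mapping torus is residually finite. Splitting an equation over a semidirect product into its two coordinates is a device that appears in work on finite extensions \cite{BMRo1997} and on abelian-by-polycyclic groups \cite{Valiunas2021}, the latter building on Bryant \cite{Bryant1977}. Our contribution is the observation that, through the representation variety, the basis theorem of difference algebra applies to free-by-cyclic groups.

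The method needs only a small change when the monodromy is not surjective. For an injective endomorphism $\varphi$ of $F$, the \emph{ascending HNN extension} is the group
\[
F *_\varphi \coloneqq \langle F, t \mid tgt^{-1} = \varphi(g) \text{ for all } g \in F \rangle.
\]

\begin{cor} \label{cor:hnn}
The ascending HNN extensions of free groups form an equationally Noetherian family.
\end{cor}

Some of these groups are not linear: Dru\c{t}u--Sapir \cite{DrutuSapir2005} showed this for $\langle a,b,t \mid tat^{-1} = a^2, \ tbt^{-1} = b^2 \rangle$.

\medskip

Section~\ref{s:background} fixes notation. We prove the basis theorem in Section~\ref{s:basis} and apply it to the groups $\SL_2(R) \rtimes A$ in Section~\ref{s:semilinear}. Theorems~\ref{thm:main} and~\ref{thm:family} are deduced in Section~\ref{s:main}, and Corollary~\ref{cor:hnn} in Section~\ref{s:hnn}.

\section{Background}
\label{s:background}

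We write $\NN = \{0,1,2,\ldots\}$. Rings are commutative and unital, and ring homomorphisms are applied to matrices entry by entry.

\subsection{Equations in groups}

Let $\FF_m$ be the free group on $x_1,\ldots,x_m$. For a group $G$, a tuple $\bg \in G^m$ and $s \in \FF_m$, let $s(\bg) \in G$ be the value of the word $s$ at $\bg$. For $S \subseteq \FF_m$, put
\[
V_G(S) \coloneqq \{ \bg \in G^m \mid s(\bg) = 1 \text{ for all } s \in S \}.
\]
In this notation, a collection $\mathcal{G}$ of groups is an equationally Noetherian family if, for every $m \geq 1$, each $S \subseteq \FF_m$ has a finite subset $S_0$ with $V_G(S_0) = V_G(S)$ for all $G \in \mathcal{G}$. A group $G$ is equationally Noetherian if $\{G\}$ is such a family. If $H \leq G$ then $V_H(S) = V_G(S) \cap H^m$. Hence the groups that embed in members of an equationally Noetherian family again form such a family.

\subsection{Ultrafilters}

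Fix a non-principal ultrafilter $\omega$ on $\NN$. A statement about $j \in \NN$ holds \emph{$\omega$-almost surely} if the set of $j$ for which it is true belongs to $\omega$. This is the case for any statement that is true for all large $j$, and for exactly one of any statement and its negation. Finitely many statements that each hold $\omega$-almost surely also hold simultaneously $\omega$-almost surely.

\subsection{Difference polynomials}
\label{s:polynomials}

Given $m,n \geq 1$, consider the countable ring
\[
P \coloneqq \QQ[\, y_{k,v} \mid 1 \leq k \leq n, \ v \in \NN^m \,].
\]
For $u \in \NN^m$, the \emph{shift} $\theta_u$ is the ring endomorphism of $P$ given by $y_{k,v} \mapsto y_{k,v+u}$. We call an ideal $\pp \subseteq P$ \emph{invariant} if
\[
f \in \pp \iff \theta_u(f) \in \pp \qquad \text{for all } f \in P \text{ and } u \in \NN^m.
\]
In difference algebra these are known as reflexive difference ideals.

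Order the variables $y_{k,v}$ by the lexicographic order on their indices $(k,v) \in \NN^{m+1}$. Let $f \in P$ be non-constant, let $y = y_{k,v}$ be the greatest variable occurring in $f$, and let $d \geq 1$ be the degree of $f$ in $y$. There is a unique expression
\begin{equation} \label{eq:leading}
f = c y^d + r
\end{equation}
in which $c$ does not involve $y$ and $r$ has degree less than $d$ in $y$. We call $c$ the \emph{initial} of $f$, and $(k,v,d) \in \NN^{m+2}$ the \emph{rank} of $f$. Constants are given the zero vector as their rank. Ranks are compared lexicographically, and so they are well ordered. If a polynomial involves no variable greater than $y$ and has degree less than $d$ in $y$, then its rank is smaller than that of $f$; this applies to $c$ and $r$. Since shifts preserve the order of the variables, $\theta_u(f)$ has rank $(k,v+u,d)$ and initial $\theta_u(c)$.

Finally, we recall Dickson's lemma. We write $\preceq$ for the coordinatewise partial order on $\NN^\ell$.

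\begin{lem}[Dickson \cite{Dickson1913}] \label{lem:dickson}
Every $E \subseteq \NN^\ell$ has a finite subset $E_0$ such that for each $w \in E$ there is some $w_0 \in E_0$ with $w_0 \preceq w$.
\end{lem}

\begin{proof}
Let $E_0$ be the set of $\preceq$-minimal elements of $E$; each element of $E$ lies above one of them. Passing to subsequences one coordinate at a time shows that every infinite sequence in $\NN^\ell$ has an infinite $\preceq$-non-decreasing subsequence. Distinct elements of $E_0$ are incomparable, so $E_0$ is finite.
\end{proof}

\section{The basis theorem}
\label{s:basis}

In this section we prove the following form of the theorem of Ritt--Raudenbush and Cohn.

\begin{prop} \label{prop:basis}
Every subset $T \subseteq P$ has a finite subset $T_0$ such that each invariant prime ideal containing $T_0$ contains $T$.
\end{prop}

We begin with a single invariant prime ideal, and allow finitely many inequations as well as equations.

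\begin{lem} \label{lem:division}
Let $\pp \subseteq P$ be an invariant prime ideal. There are finite sets $B \subseteq \pp$ and $C \subseteq P \setminus \pp$ such that each invariant prime ideal $\qq$ with $B \subseteq \qq$ and $C \cap \qq = \varnothing$ contains $\pp$.
\end{lem}

\begin{proof}
Let $D$ be the set of non-constant elements of $\pp$ whose initials do not lie in $\pp$. Apply Lemma~\ref{lem:dickson} to the ranks of elements of $D$, once for each $k \in \{1,\ldots,n\}$. This gives a finite set $B \subseteq D$ such that, whenever an element of $D$ has rank $(k,v,d)$, some element of $B$ has rank $(k,u,e)$ with $u \preceq v$ and $e \leq d$. Let $C$ be the set of initials of elements of $B$.

Let $\qq$ be as in the statement. Suppose that $\pp \not\subseteq \qq$, and choose $f \in \pp \setminus \qq$ of least rank. The only constant in $\pp$ is $0$, so $f$ is non-constant. Let $(k,v,d)$ be its rank and write $f = cy^d + r$ as in \eqref{eq:leading}. If $c$ were in $\pp$ then $r$ would be too, and minimality would give $c,r \in \qq$ and hence $f \in \qq$. Therefore $f \in D$.

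Choose $b \in B$ of rank $(k,u,e)$ with $u \preceq v$ and $e \leq d$. The shift $b' = \theta_{v-u}(b)$ has rank $(k,v,e)$, so its expression \eqref{eq:leading} takes the form $b' = c'y^e + r'$, where $c'$ is a shift of an element of $C$. By invariance, $b' \in \pp \cap \qq$ and $c' \notin \qq$. The polynomial
\[
c'f - cy^{d-e}b' = c'r - cy^{d-e}r'
\]
lies in $\pp$, involves no variable greater than $y$, and has degree less than $d$ in $y$. By minimality it lies in $\qq$, and so $c'f \in \qq$. This is impossible, since $\qq$ is prime and contains neither $c'$ nor $f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basis}]
Suppose that the statement fails for $T$, and enumerate $T = \{f_0,f_1,\ldots\}$. For each $j \in \NN$ there is an invariant prime ideal $\pp_j$ which contains $f_0,\ldots,f_j$ but does not contain $T$. Then
\[
\pp \coloneqq \{ f \in P \mid f \in \pp_j \text{ $\omega$-almost surely} \}
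\]
is a proper invariant ideal containing $T$. It is prime: if $f,g \notin \pp$, then $\omega$-almost surely we have $f,g \notin \pp_j$ and hence $fg \notin \pp_j$, so $fg \notin \pp$.

Let $B \subseteq \pp$ and $C \subseteq P \setminus \pp$ be given by Lemma~\ref{lem:division}. As these sets are finite, $B \subseteq \pp_j$ and $C \cap \pp_j = \varnothing$ hold $\omega$-almost surely. For any such $j$ the lemma gives $T \subseteq \pp \subseteq \pp_j$, contrary to the choice of $\pp_j$.
\end{proof}

\section{Semilinear groups}
\label{s:semilinear}

Let $A$ be a group acting on a ring $R$ by automorphisms. Then $A$ acts on $\SL_2(R)$, and the operations in $\SL_2(R) \rtimes A$ are
\begin{equation} \label{eq:operations}
(M,a)(N,b) = (M \cdot a(N), ab), \qquad (M,a)^{-1} = (a^{-1}(M)^{-1}, a^{-1}).
\end{equation}
We now translate Proposition~\ref{prop:basis} into a statement about these groups.

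\begin{prop} \label{prop:semilinear}
The groups $\SL_2(R) \rtimes A$, where $R$ is an integral domain containing $\QQ$ and $A$ is an abelian group acting on $R$ by automorphisms, form an equationally Noetherian family.
\end{prop}

\begin{proof}
Fix $m \geq 1$, and let $P$ be the ring of Section~\ref{s:polynomials} with $n = 4m$. For $1 \leq i \leq m$ and $v \in \NN^m$, define a matrix of variables and its adjugate by
\[
Y_{i,v}^{(1)} \coloneqq \begin{pmatrix} y_{4i-3,v} & y_{4i-2,v} \\ y_{4i-1,v} & y_{4i,v} \end{pmatrix}, \qquad
Y_{i,v}^{(-1)} \coloneqq \begin{pmatrix} y_{4i,v} & -y_{4i-2,v} \\ -y_{4i-1,v} & y_{4i-3,v} \end{pmatrix}.
\]

We first attach an ideal to each tuple. Let $G = \SL_2(R) \rtimes A$ be as in the statement, and let $\bg = ((M_1,a_1),\ldots,(M_m,a_m)) \in G^m$. Since $A$ is abelian, there is a homomorphism $\ZZ^m \to A$, written $v \mapsto a^v$, sending the $i$-th basis vector to $a_i$. Let $\ev_{\bg} \colon P \to R$ be the $\QQ$-algebra homomorphism sending $Y_{i,v}^{(1)}$ to $a^v(M_i)$. This matrix has determinant $1$, so $\ev_{\bg}$ sends $Y_{i,v}^{(-1)}$ to $a^v(M_i)^{-1}$. The ideal $\pp_{\bg} \coloneqq \ker(\ev_{\bg})$ is prime because $R$ is a domain. It is invariant because $\ev_{\bg}(\theta_u(f)) = a^u(\ev_{\bg}(f))$ for all $f \in P$ and $u \in \NN^m$, and $a^u$ acts injectively on $R$.

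Next we attach polynomials to each equation. Let $s = x_{i_1}^{\varepsilon_1} \cdots x_{i_\ell}^{\varepsilon_\ell} \in \FF_m$ be a reduced word, with each $\varepsilon_j = \pm 1$, and let $\bar{s}$ be its image in the abelianisation $\ZZ^m$. Let $v_j \in \ZZ^m$ be the image of the prefix of $s$ of length $j-1$ if $\varepsilon_j = 1$, and of the prefix of length $j$ if $\varepsilon_j = -1$. By \eqref{eq:operations},
\[
s(\bg) = (W, a^{\bar{s}}), \qquad \text{where} \qquad W = a^{v_1}(M_{i_1})^{\varepsilon_1} \cdots a^{v_\ell}(M_{i_\ell})^{\varepsilon_\ell}.
\]
Choose $u \in \NN^m$, depending only on $s$, such that $u + v_j \in \NN^m$ for all $j$. Let $T_s \subseteq P$ be the set of entries of the matrix
\[
Y_{i_1,u+v_1}^{(\varepsilon_1)} \cdots Y_{i_\ell,u+v_\ell}^{(\varepsilon_\ell)} - I.
\]
The set $T_s$ depends on neither $G$ nor $\bg$. The map $\ev_{\bg}$ sends this matrix to $a^u(W - I)$, and so
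\begin{equation} \label{eq:dictionary}
s(\bg) = 1 \quad \iff \quad T_s \subseteq \pp_{\bg} \ \text{ and } \ a^{\bar{s}} = 1.
\end{equation}

Now let $S \subseteq \FF_m$. By Proposition~\ref{prop:basis}, and because subgroups of $\ZZ^m$ are finitely generated, there is a finite subset $S_0 \subseteq S$ such that
\begin{enumerate}
\item each invariant prime ideal containing $\bigcup_{s \in S_0} T_s$ contains $\bigcup_{s \in S} T_s$;
\item the sets $\{ \bar{s} \mid s \in S_0 \}$ and $\{ \bar{s} \mid s \in S \}$ generate the same subgroup of $\ZZ^m$.
\end{enumerate}
For any $G$ and $\bg$ as above, if the right-hand side of \eqref{eq:dictionary} holds for all $s \in S_0$, then by (i) and (ii) it holds for all $s \in S$. Hence $V_G(S_0) = V_G(S)$.
\end{proof}

\begin{remark}
It is essential that $R$ be a domain. Let $\ZZ$ act on $R = \QQ^{\ZZ}$ by shifting coordinates, so that $\SL_2(R) \rtimes \ZZ = \SL_2(\QQ)^{\ZZ} \rtimes \ZZ$, and consider the equations $[x_1, x_3^j x_2 x_3^{-j}] = 1$ for $j \in \NN$. Take $x_1$ and $x_2$ to be two non-commuting matrices supported in coordinates $k$ and $0$ respectively, and $x_3$ to be the shift. This solves every equation except the $k$-th.
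\end{remark}

\section{Free-by-cyclic groups}
\label{s:main}

It remains to embed $F \rtimes A$ in one of the groups of Proposition~\ref{prop:semilinear}. We use the following standard construction, which we state for endomorphisms with Section~\ref{s:hnn} in mind.

\begin{lem} \label{lem:tautological}
Let $F$ be a free group. There exist an integral domain $R$ containing $\QQ$, an injective homomorphism $\rho \colon F \to \SL_2(R)$, and a ring endomorphism $\varphi_*$ of $R$ for each endomorphism $\varphi$ of $F$, such that
\[
\varphi_*(\rho(g)) = \rho(\varphi(g)) \qquad \text{for all } g \in F.
\]
Moreover, $(\Id_F)_* = \Id_R$ and $(\varphi \circ \psi)_* = \varphi_* \circ \psi_*$.
\end{lem}

\begin{proof}
Let $X = \Hom(F,\SL_2(\CC))$. For $g \in F$, let $\rho(g)$ be the map $\xi \mapsto \xi(g)$ on $X$, regarded as a $2 \times 2$ matrix of functions $X \to \CC$. Let $R$ be the $\QQ$-algebra of functions on $X$ generated by the entries of all the matrices $\rho(g)$. Then $\rho$ is a homomorphism $F \to \SL_2(R)$.

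Any non-trivial $g \in F$ lies in a free factor of finite rank. This factor is a retract of $F$ and embeds in $\SL_2(\CC)$, for instance via Sanov's free subgroup of rank two in $\SL_2(\ZZ)$ \cite{Sanov1947}. Thus $\xi(g) \neq I$ for some $\xi \in X$, and so $\rho$ is injective.

A basis of $F$ identifies $X$ with a product of copies of $\SL_2(\CC)$. Any two elements of $R$ depend on only finitely many of the factors, say $\ell$, and are polynomial functions on $\SL_2(\CC)^\ell$. This is a connected complex manifold, so by the identity theorem their product is zero only if one of them is zero. Thus $R$ is a domain.

Finally, define $\varphi_*(f)(\xi) \coloneqq f(\xi \circ \varphi)$. This is an endomorphism of the $\QQ$-algebra of all functions $X \to \CC$. It sends $\rho(g)$ to $\rho(\varphi(g))$, and therefore preserves $R$. The last two identities in the statement hold on the entries of each $\rho(g)$, and hence on $R$.
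\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:family}]
Let an abelian group $A$ act by automorphisms on a free group $F$, and take $R$ and $\rho$ from Lemma~\ref{lem:tautological}. By that lemma, $A$ acts on $R$ by automorphisms and $\rho$ is $A$-equivariant. Hence
\[
F \rtimes A \to \SL_2(R) \rtimes A, \qquad (g,a) \mapsto (\rho(g),a)
\]
is an injective homomorphism, and Theorem~\ref{thm:family} follows from Proposition~\ref{prop:semilinear}. Taking $F$ of finite rank and $A = \ZZ$ gives Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
As in \cite{KV2024}, our equations have no coefficients. For a finitely generated group this is no restriction. Write the coefficients as words in the generators, treat the generators as extra unknowns, pass to an equivalent finite subsystem, and substitute the generators back.
\end{remark}

\section{Ascending HNN extensions}
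\label{s:hnn}

When $\varphi$ is not surjective, $\varphi_*$ need not be an automorphism of $R$. We make it one by passing to a direct limit.

\begin{proof}[Proof of Corollary~\ref{cor:hnn}]
Let $\varphi$ be an injective endomorphism of a free group $F$, and take $R$, $\rho$ and $\varphi_*$ from Lemma~\ref{lem:tautological}. Let $R_\infty$ be the direct limit of
\[
R \xrightarrow{\varphi_*} R \xrightarrow{\varphi_*} R \xrightarrow{\varphi_*} \cdots,
\]
with canonical maps $\lambda_j \colon R \to R_\infty$ for $j \in \NN$, so that $\lambda_{j+1} \circ \varphi_* = \lambda_j$. As a direct limit of integral domains containing $\QQ$, the ring $R_\infty$ is an integral domain containing $\QQ$. The rule $\lambda_j(f) \mapsto \lambda_j(\varphi_*(f))$ defines an automorphism $\sigma$ of $R_\infty$, with inverse $\lambda_j(f) \mapsto \lambda_{j+1}(f)$. Let the generator $\tau$ of an infinite cyclic group act on $R_\infty$ by $\sigma$. Since $\sigma(\lambda_0(\rho(g))) = \lambda_0(\rho(\varphi(g)))$ for all $g \in F$, there is a homomorphism
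\[
F *_\varphi \to \SL_2(R_\infty) \rtimes \langle \tau \rangle, \qquad g \mapsto (\lambda_0(\rho(g)),1), \quad t \mapsto (I,\tau).
\]

Each element of $F *_\varphi$ can be written as $t^{-i}gt^j$ with $i,j \in \NN$ and $g \in F$. If this element lies in the kernel, then $i = j$ and $\lambda_0(\rho(g)) = I$. By the definition of a direct limit, $\rho(\varphi^k(g)) = \varphi_*^k(\rho(g)) = I$ for some $k$. As $\rho$ and $\varphi$ are injective, $g = 1$. The homomorphism is therefore injective, and the corollary follows from Proposition~\ref{prop:semilinear}.
\end{proof}

\end{document}
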